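\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Multifractal Decomposition and Weak Separation]{Multifractal Decomposition under the Weak Separation Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
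\subjclass[2020]{28A78, 28A80}

\begin{abstract}
Rutar proved a multifractal decomposition theorem for self-similar measures in $\R$ with a finite transition graph, under three further hypotheses. We ask which of its conclusions follow from the weak separation condition alone. We prove that the limit defining the $L^q$-spectrum exists for every $q\in\R$, in every dimension and with no other assumption. In contrast, we construct a weakly separated self-similar measure, in a space of large dimension, whose set of local dimensions has infinitely many components. Its multifractal spectrum is therefore not a maximum of finitely many concave functions. Finally, we give a finite type measure in $\R$ which has a concave multifractal spectrum but fails the multifractal formalism. This answers two questions of Rutar in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
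Let $\mu$ be a compactly supported Borel probability measure on $\R^d$. Its \emph{local dimension} at a point $x$ of its support is
\[
\dim_{\mathrm{loc}}(\mu,x)=\lim_{t\to0}\frac{\log\mu(B(x,t))}{\log t},
\]
provided that the limit exists. Write $E_\mu(\alpha)$ for the set of points with local dimension $\alpha$, and $D(\mu)$ for the set of $\alpha$ with $E_\mu(\alpha)\ne\emptyset$. The \emph{multifractal spectrum} is $f_\mu(\alpha)=\dim_HE_\mu(\alpha)$.

The \emph{$L^q$-spectrum} describes the same measure one scale at a time. It is given by
\[
\tau_\mu(q)=\liminf_{t\to0}\frac{\log Z_q(t)}{\log t},\qquad Z_q(t)=\sup\sum_i\mu(B(x_i,t))^q,
\]
with the supremum over families of disjoint balls centred in the support. The \emph{multifractal formalism} holds at $\alpha$ if $f_\mu(\alpha)$ equals the concave conjugate $\tau_\mu^*(\alpha)=\inf_q(\alpha q-\tau_\mu(q))$.

For self-similar measures with the open set condition, the lower limit above is a limit and the formalism holds \cite{AP}. With overlaps, the limit still exists for $q>0$, by a theorem of Peres and Solomyak \cite{PS}. Negative $q$ is more delicate, since the sum is then governed by the balls of least mass. The formalism can also fail: Hu and Lau \cite{HL} found an isolated local dimension, and Testud \cite{Tes} found spectra made of two concave arcs.

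\subsection{Weak separation and finite type}
Both of these examples satisfy the \emph{weak separation condition} (WSC) of Lau and Ngai \cite{LN}. This condition permits exact overlaps, but bounds the number of distinct maps of a given scale near any point. Under the WSC, Feng and Lau \cite{FL} proved the formalism in the range $q\ge0$, and on the whole range after restriction to a suitable ball.

Global results for $q<0$ have used more structure. The \emph{finite neighbour condition} asks that the overlaps of a system in $\R$ be described by a finite graph. It is equivalent to the WSC when the attractor is an interval \cite{HHR}, but its standard form is stronger in general \cite{Har24}. Building on \cite{HHS,HR}, Rutar \cite{Rut} attached a concave function $\tau_i$ to each of the finitely many loop classes of this graph. Assuming that the classes are \emph{non-degenerate}, he proved that
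\begin{equation}\label{e:decomp}
f_\mu=\max_i\tau_i^*\qquad\text{and}\qquad\tau_\mu=\min_i\tau_i.
\end{equation}
The first identity assumes in addition that the graph is \emph{irreducible}. The second assumes that it is \emph{decomposable}, and comes with the existence of the limit defining $\tau_\mu(q)$ for all $q$.

Rutar asked whether these hypotheses hold for every measure with the WSC, how far \eqref{e:decomp} extends, and whether concavity of $f_\mu$ implies the formalism for a self-similar measure. The purpose of this paper is to see what happens when only the WSC is assumed.

\subsection{Main results and outline}
\subsubsection{The $L^q$-spectrum}
The existence of the limit needs none of the extra hypotheses, and is not special to the line.

\begin{itheorem}\label{t:A}
Let $\mu$ be a self-similar measure in $\R^d$ satisfying the WSC. Then for every $q\in\R$,
\[
\tau_\mu(q)=\lim_{t\to0}\frac{\log Z_q(t)}{\log t}.
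\]
Moreover, for each $q\le0$ there is $c>0$ with $Z_q(t)\ge c\,t^{\tau_\mu(q)}$ for all small $t$.
\end{itheorem}

The proof, in Section~\ref{s:lq}, uses no graph. It shows that a piece of the attractor which is not covered by heavier pieces contains a point at a definite distance from all of them. This makes $Z_q$ submultiplicative, and also gives the formula \eqref{e:formula} for $\tau_\mu(q)$.

\subsubsection{The multifractal spectrum}
The first identity in \eqref{e:decomp} forces $D(\mu)$ to be a finite union of intervals. K.~G.~Hare \cite{Har22} showed that finite type measures can have any finite number of such intervals. Under the WSC there can be infinitely many.

\begin{itheorem}\label{t:B}
Let $B_j=8\cdot4^j-7$. There are an integer $d$, a self-similar measure $\mu$ in $\R^d$ satisfying the WSC, and constants $\alpha_0,\kappa>0$ such that
\[
D(\mu)\cap[\alpha_0,\infty)=\{\alpha_0\}\cup\bigcup_{j=0}^\infty\Bigl[\alpha_0+\frac{2\kappa}{B_{j+1}},\ \alpha_0+\frac{\kappa}{B_j}\Bigr].
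\]
These intervals are disjoint. In particular, $f_\mu$ is not the maximum of finitely many concave functions.
\end{itheorem}

It is common to record the overlaps of a given system in an automaton; see for example \cite{BB}. We go in the opposite direction. In Section~\ref{s:machines} we turn an automaton with a Euclidean register into a weakly separated measure, and in Section~\ref{s:levels} we build the automaton needed for Theorem~\ref{t:B}.

\subsubsection{The multifractal formalism}
The two identities in \eqref{e:decomp} can be incompatible even for a finite type measure on an interval.

\begin{itheorem}\label{t:C}
Let $\mu$ be the self-similar measure for the maps $S_j(x)=(x+j)/4$, $j\in\{0,1,3,5,6,7,8,9\}$, with $p_3=1/15$ and all other probabilities $2/15$. Then:
\begin{enumerate}
\item $f_\mu$ is concave;
\item the multifractal formalism fails at $\tau_\mu'(q)$ for every $q<-2$ at which this derivative exists;
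\item there is no family of concave functions $\tau_i\colon\R\to\R$, finite or infinite, with $f_\mu=\sup_i\tau_i^*$ and $\tau_\mu=\inf_i\tau_i$.
\end{enumerate}
\end{itheorem}

Thus Questions 1 and 3 of \cite{Rut} have negative answers. The proof is in Section~\ref{s:line}.

\subsubsection{Questions}
Two problems are left open.
\begin{enumerate}
\item Is $f_\mu$ a maximum of finitely many concave functions for every weakly separated measure in $\R$? Theorem~\ref{t:C} rules out \eqref{e:decomp} on the line, but not its first half taken alone. The proof of Theorem~\ref{t:B} uses non-commuting rotations and a very large $d$, and does not decide this.
\item Does $D(\mu)$ have only countably many components whenever the WSC holds?
\end{enumerate}

\subsection{Notation}
Balls are open; this choice does not affect any of the exponents above. We set $\dim_H\emptyset=-\infty$, and allow concave functions to take the value $-\infty$. The quaternions $\HH$ are identified with $\R^4$. We write $\one$ for a tuple of quaternions all equal to $1$.

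\section{Preliminaries}
\subsection{Weighted iterated function systems}
Let $(S_i)_{i\in\mathcal I}$ be finitely many similarities of $\R^d$ with ratios $r_i\in(0,1)$, and let $(p_i)_{i\in\mathcal I}$ be a positive probability vector. The self-similar measure is the probability measure with $\mu=\sum_ip_i\,S_i\mu$. Its support is the attractor $K$. For a finite word $\omega$, we write $S_\omega$ for the composition of its maps, and $r_\omega$, $p_\omega$ for the corresponding products. An infinite word $\omega$ \emph{codes} the point $\lim_nS_{\omega|n}(0)$.

Let $G$ be the set of all maps $S_\omega$, including the identity. Write $r_g$ for the ratio of $g\in G$, put $r_{\min}=\min_ir_i$, and let
\[
G_t=\{g\in G:r_{\min}t<r_g\le t\}.
\]
The WSC is the requirement that
\begin{equation}\label{e:wsc}
M:=\sup_{x\in K,\ 0<t\le1}\#\{g\in G_t:g(K)\cap B(x,t)\ne\emptyset\}<\infty.
\end{equation}

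\subsection{Quoted results}
Besides the theorem of Peres and Solomyak for $q>0$, we use the following two results.

\begin{proposition}[{\cite[Thm.~1.2]{FL}}]\label{p:FL}
If $\mu$ is a self-similar measure satisfying the WSC, there is an open ball $U_0$ with $\mu(U_0)>0$ such that $\alpha\mapsto\dim_H(E_\mu(\alpha)\cap U_0)$ is concave.
\end{proposition}

\begin{proposition}[{\cite[Lem.~3.1]{LPS}}]\label{p:LPS}
Let $\ell\equiv1\pmod4$ be prime and $s=(\ell+1)/2$. The quaternions in $\Z^4$ with squared modulus $\ell$ and odd positive real part form $s$ conjugate pairs $\gamma_i,\bar\gamma_i$. Every $x\in\Z^4$ with $|x|^2=\ell^k$ is uniquely of the form $\varepsilon\ell^rw$, where $\varepsilon$ is one of the eight units and $w$ is a word of length $k-2r$ in the $\gamma_i,\bar\gamma_i$ with no two adjacent letters conjugate.
\end{proposition}

We also use Legendre's three-square theorem, in the form that every positive integer congruent to $1$ modulo $4$ is a sum of three squares.

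\section{Exposed maps and the $L^q$-spectrum}\label{s:lq}
In this section $\mu$ is any self-similar measure satisfying the WSC.

\subsection{Uncovered pieces have large holes}
The next lemma is the geometric input for Theorem~\ref{t:A}. The use of a ball with the largest possible number of neighbours goes back to Schief \cite{Sch}, and under the WSC to Feng and Lau \cite{FL}.

\begin{lemma}\label{l:hole}
There is $\delta\in(0,1/2]$ with the following property. If $0<t\le1$, $g\in G_t$, $F\subseteq G_t$ and $g(K)\not\subseteq\bigcup_{h\in F}h(K)$, then some $y\in g(K)$ satisfies $\dist(y,h(K))\ge\delta t$ for all $h\in F$.
\end{lemma}
\begin{proof}
Let the supremum in \eqref{e:wsc} be attained at $(x_0,t_0)$, with maps $u_1,\dots,u_M$. For any $w\in G$, the $M$ maps $wu_i$ lie in $G_{r_wt_0}$, and their images of $K$ meet $B(wx_0,r_wt_0)$. By maximality, no other element of $G_{r_wt_0}$ has this property.

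We claim that for each $w\in G$ there is a finite set $\mathcal E(w)$ of similarities such that, for all $t$ and all $g,h\in G_t$,
\begin{equation}\label{e:finite}
h(K)\cap B(gwx_0,r_gr_wt_0)\ne\emptyset\quad\Longrightarrow\quad g^{-1}h\in\mathcal E(w).
\end{equation}
Indeed, put $s=r_gr_wt_0\le t$. By subdividing $h(K)$ if necessary, we find $v\in G$ such that $hv\in G_s$ and $hv(K)$ meets the ball. Then $hv=gwu_i$ for some $i$, so $g^{-1}h=wu_iv^{-1}$. Since $r_v>r_{\min}^2r_wt_0$, there are finitely many possibilities for $v$. This proves the claim.

Suppose the lemma is false, and take counterexamples $(t_n,g_n,F_n)$ for $\delta=1/n$, $n\ge2$. We may remove from $F_n$ every $h$ with $\dist(h(K),g_n(K))\ge t_n/2$. By \eqref{e:wsc}, the sets $A_n=g_n^{-1}F_n$ then have bounded cardinality. Let $A$ be a set of largest cardinality contained in infinitely many $A_n$, and pass to that subsequence. Any given similarity now belongs to $A_n\setminus A$ for only finitely many $n$.

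The closed set $\bigcup_{f\in A}f(K)$ does not contain $K$, and $Gx_0$ is dense in $K$. So there are $w\in G$ and $c>0$ with $\dist(wx_0,f(K))\ge c$ for all $f\in A$. For large $n$, the set $A_n\setminus A$ is disjoint from $\mathcal E(w)$. By \eqref{e:finite}, the point $g_nwx_0$ is then at distance at least $r_{\min}t_n\min\{c,r_wt_0\}$ from $h(K)$ for every $h\in F_n$. This is a contradiction.
\end{proof}

\subsection{Submultiplicativity}
For $0<t<1$ and $g\in G_t$, let $P_t(g)$ be the sum of $p_\omega$ over the words $\omega$ such that $S_\omega=g$ and every proper prefix of $\omega$ has ratio greater than $t$. Then
\begin{equation}\label{e:stop}
\mu=\sum_{g\in G_t}P_t(g)\,g\mu.
\end{equation}

\begin{definition}
A map $g\in G_t$ is \emph{exposed} at scale $t$ if $P_t(g)>0$ and $g(K)$ is not covered by the sets $h(K)$ with $h\in G_t$ and $P_t(h)>P_t(g)$. We write $X_q(t)$ for the sum of $P_t(g)^q$ over the exposed maps.
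\end{definition}

\begin{lemma}\label{l:sub}
For $q\le0$ and $s,t\in(0,1)$,
\[
Z_q(st)\le X_q(t)Z_q(s)\qquad\text{and}\qquad X_q(t)\le M^{1-q}Z_q(\delta t).
\]
\end{lemma}
\begin{proof}
Let $B(x_i,st)$ be disjoint balls centred in $K$. Among the maps $g\in G_t$ with $x_i\in g(K)$, let $g_i$ maximize $P_t$. Then $g_i$ is exposed. By \eqref{e:stop} and $r_{g_i}\le t$,
\[
\mu(B(x_i,st))\ge P_t(g_i)\,\mu(B(g_i^{-1}x_i,s)).
\]
For fixed $g$, the balls $B(g^{-1}x_i,s)$ with $g_i=g$ are disjoint and centred in $K$. Raising to the power $q$ and summing gives the first inequality.

For each exposed $g$, apply Lemma~\ref{l:hole} with $F=\{h:P_t(h)>P_t(g)\}$ to get a point $y_g\in g(K)$. By \eqref{e:wsc} and \eqref{e:stop}, $\mu(B(y_g,\delta t))\le MP_t(g)$. If $B(y_g,\delta t)$ meets $B(y_h,\delta t)$, then $h(K)$ meets $B(y_g,t)$. So each of these balls meets at most $M-1$ others, and they can be divided into $M$ disjoint families. The second inequality follows.
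\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The case $q>0$ is in \cite{PS}. Let $q\le0$ and put $Y(t)=M^{1-q}Z_q(\delta t)\ge1$. By Lemma~\ref{l:sub},
\[
Y(st)\le M^{1-q}X_q(t)Z_q(\delta s)\le Y(t)Y(s).
\]
Also $Y$ is bounded on $[t,1)$ for each $t>0$. By Fekete's lemma, $\log Y(t)/\log t$ converges to its supremum as $t\to0$. Hence the limit defining $\tau_\mu(q)$ exists, and $Y(t)\ge t^{\tau_\mu(q)}$.
\end{proof}

Lemma~\ref{l:sub} also gives $X_q(t)\le Y(t)\le M^{1-q}Z_q(\delta)X_q(t)$. Therefore
\begin{equation}\label{e:formula}
\tau_\mu(q)=\lim_{t\to0}\frac{\log X_q(t)}{\log t}\qquad(q\le0).
\end{equation}
A standard counting argument now yields a coarse form of the multifractal formalism. Theorem~\ref{t:C} shows that it cannot be upgraded to a statement about $f_\mu$.

\begin{corollary}
Suppose $\alpha=\tau_\mu'(q)$ exists, and let $\epsilon>0$. For all small $t$ there are at least $t^{-\tau_\mu^*(\alpha)+(|q|+1)\epsilon}$ disjoint balls of radius $t$, centred in $K$, with measure between $t^{\alpha+\epsilon}$ and $t^{\alpha-\epsilon}$.
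\end{corollary}
\begin{proof}
Take a packing whose sum is at least $Z_q(t)/2$. For $\eta>0$, the balls with measure outside the stated range contribute at most
\[
t^{-\eta(\alpha-\epsilon)}Z_{q+\eta}(t)+t^{\eta(\alpha+\epsilon)}Z_{q-\eta}(t).
\]
If $\eta$ is small, this is at most $t^{\tau_\mu(q)+\eta\epsilon/2}$ for all small $t$. By Theorem~\ref{t:A}, the other balls contribute at least $t^{\tau_\mu(q)+\epsilon}$. Each contributes at most $t^{q\alpha-|q|\epsilon}$.
\end{proof}

\section{From machines to measures}\label{s:machines}
We now begin the proof of Theorem~\ref{t:B}. We will attach a similarity to each edge of a labelled graph, with extra coordinates arranged so that two words can code the same point only if they follow the graph with the same labels. A point will have large local dimension precisely when its only coding stays at one distinguished vertex.

\subsection{Machines and runs}
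Fix an integer $N\ge5$, a number $R\ge1$ and a finite alphabet $A$.

\begin{definition}
A \emph{machine} consists of:
\begin{enumerate}
\item a Euclidean space $X$, with a subgroup $\Gamma$ whose non-zero elements have norm at least $1$;
\item a finite directed multigraph with a distinguished vertex $o$, whose edges have labels in $A$;
\item for each edge $e$, a map $T_e(x)=NO_ex-b_e$ of $X$, where $O_e$ is orthogonal and $|b_e|\le RN/4$.
\end{enumerate}
We require exactly one loop at $o$ with each label $a$. It is called \emph{idle}, and is also denoted by $a$.
\end{definition}

Let $\sigma=(e_k)$ and $\sigma'=(e_k')$ be words of edges of the same length, and let $h_0$ be an isometry of $X$. The \emph{offsets} of the pair are the isometries $h_k=T_{e_k'}h_{k-1}T_{e_k}^{-1}$. Writing $h_k(x)=U_kx+t_k$, we have
\begin{equation}\label{e:offset}
U_k=O_{e_k'}U_{k-1}O_{e_k}^{-1},\qquad t_k=NO_{e_k'}t_{k-1}+U_kb_{e_k}-b_{e_k'}.
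\end{equation}
The words are \emph{close} if $|t_k|\le R$ for all $k$. By \eqref{e:offset},
\begin{equation}\label{e:escape}
|t_{k-1}|>R\quad\Longrightarrow\quad|t_k|\ge N|t_{k-1}|/2.
\end{equation}
Exchanging the two words inverts the offsets and preserves $|t_k|$. We identify vectors with translations.

\begin{definition}
A machine is \emph{rigid} if the following holds. Whenever two finite paths have the same labels, the same first vertex and the same last vertex, and are close for some $h_0\in\Gamma$, their final offset lies in $\Gamma$.

A \emph{run} is a finite or infinite path $\sigma'$ from $o$ which is close, for $h_0=\id$, to the idle path $\sigma$ with the same labels. A sequence $(a_k)\in A^\N$ is \emph{legal} if the only run with these labels is the idle one. The machine is \emph{tame} if for each legal sequence there is $L$ such that, in every run labelled $a_1\dots a_n$, all but the last $L$ edges are idle.
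\end{definition}

\subsection{The associated measure}
\begin{proposition}\label{p:realize}
Consider a rigid and tame machine, and let $A_0\subseteq A$. Let $\mathcal F$ be the set of limits $\lim_n\frac1n\#\{k\le n:a_k\in A_0\}$ attained by legal sequences. Then there are a self-similar measure $\mu$ satisfying the WSC and $\alpha_0>0$ such that
\[
D(\mu)\cap[\alpha_0,\infty)=\alpha_0+\frac{\log2}{\log N}\,\mathcal F.
\]
\end{proposition}
\begin{proof}
Let $Y$ be a Euclidean space with an orthonormal basis $(\mathbf e_\bullet)$ indexed by the letters and the vertices. For an edge $e$ from $v$ to $v'$ with label $a$, and for $\delta,\epsilon\in\{\pm1\}$, define a similarity of $X\oplus Y\oplus\R$ by
\[
S_{(e,\delta,\epsilon)}(x,y,z)=\Bigl(T_e^{-1}x,\ \frac{y+\mathbf e_{v'}}N+\mathbf e_a-\mathbf e_v,\ \frac{\epsilon z}N+\delta\Bigr).
\]
Let $\mathcal I$ consist of all these triples except the triples $(a,1,-1)$ with $a$ idle. Call the triples $(a,1,1)$ with $a$ idle \emph{light}, and the other elements of $\mathcal I$ \emph{heavy}. Give $(a,1,1)$ probability $\eta/2$ if $a\in A_0$, and $\eta$ otherwise. Give each heavy triple probability $4\eta$, and choose $\eta$ so that the total is $1$. Put $\alpha_0=-\log\eta/\log N$. The reflection in the last coordinate plays a role like that in Testud's examples \cite{Tes}.

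Let $\omega=(e_k,\delta_k,\epsilon_k)_{k=1}^n$, where $e_k$ goes from $v_k$ to $v_k'$ with label $a_k$. The component of $S_\omega(0)$ in $Y\oplus\R$ is $\sum_{k=1}^{n+1}N^{1-k}c_k$, where
\[
c_k=\bigl(\mathbf e_{a_k}+\mathbf e_{v_{k-1}'}-\mathbf e_{v_k},\ \epsilon_1\cdots\epsilon_{k-1}\delta_k\bigr)\quad(k\le n),\qquad c_{n+1}=(\mathbf e_{v_n'},0),
\]
and $\mathbf e_{v_0'}=0$. All entries lie in $\{0,\pm1\}$. So if the vectors $c_k$ of two words first differ at $k$, the sums differ by at least $N^{1-k}/2$. The distance between the $X$-components for two words is $N^{-n}|t_n|$, where the offsets are computed with $h_0=\id$.

\emph{Weak separation.} Suppose that two words of length $n$ satisfy
\[
|S_\omega(0)-S_{\omega'}(0)|<N^{-n}/2.
\]
They have the same $c_k$. Hence their edges have the same labels, and the two words start at the same vertex and end at the same vertex. Moreover, $v_{k-1}'\ne v_k$ happens at the same positions in both words, with the same two vertices. So the edge words split into pairs of paths to which rigidity applies. They are close by \eqref{e:escape}. Applying rigidity to each pair in turn gives $h_n\in\Gamma$, and then $h_n=\id$ since $|t_n|<1$. Thus $S_\omega$ and $S_{\omega'}$ differ at most in the sign of the coefficient of $z$. Consequently a ball of radius $N^{-n}/4$ contains $g(0)$ for at most two maps $g$ of ratio $N^{-n}$. This implies \eqref{e:wsc}.

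\emph{Points with a heavy coding.} Suppose that $x$ has a coding $(e_k,\delta_k,\epsilon_k)_{k\ge1}$ whose $j$th letter is heavy. For $\theta=\pm1$, replace the $j$th letter by $(e_j,\delta_j,\theta)$, and the $k$th letter by $(e_k,\theta\epsilon_j\cdots\epsilon_{k-1}\delta_k,1)$ for $k>j$. Both new words use letters of $\mathcal I$ and code $x$. At each position $k>j$, at least one of them has a heavy letter. Taking the geometric mean of their probabilities gives
\[
\mu(B(x,CN^{-n}))\ge c\,(4\eta\cdot\eta/2)^{n/2}=c\,(\sqrt2\,\eta)^n
\]
for constants $C,c>0$ independent of $n$. So the upper local dimension at $x$ is less than $\alpha_0$.

\emph{The remaining points.} Let $x$ be coded by a light word $\lambda=(a_k,1,1)_{k\ge1}$. If $(a_k)$ is not legal, take a non-idle infinite run $(e_k)$ with these labels. Then $(e_k,1,1)_{k\ge1}$ also codes $x$, and we are in the previous case.

Suppose that $(a_k)$ is legal, and let $\omega$ be a word of length $n$ such that $S_\omega(K)$ meets $B(x,N^{-n})$. Then $|S_\omega(0)-S_{\lambda|n}(0)|\le CN^{-n}$. By the estimate on the $c_k$ and by \eqref{e:escape}, there is a constant $L'$ such that the first $n-L'$ edges of $\omega$ form a run labelled $a_1\dots a_{n-L'}$, and $\epsilon_1\cdots\epsilon_{k-1}\delta_k=1$ for $k\le n-L'$. By tameness, the first $n-L'-L$ edges are idle. Since $(a,1,-1)\notin\mathcal I$, induction gives $\delta_k=\epsilon_k=1$ at these positions. Therefore
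\[
\mu(B(x,N^{-n}))\le p_{\lambda|(n-L'-L)},\qquad\mu(B(x,CN^{-n}))\ge p_{\lambda|n}.
\]
So the local dimension at $x$ exists exactly when the letters of $A_0$ have a limiting frequency $\varphi$, and it then equals $\alpha_0+\varphi\log2/\log N$.
\end{proof}

\section{A machine with infinitely many levels}\label{s:levels}
We first describe the idea. A coordinate equal to $N^{-m}$ acts as a countdown, since it takes $m$ steps to become visible. Our machine may leave $o$ at a marker, carrying such a countdown. While it runs, the input can spell out a unit quaternion with real part $1-N^{-4m}$. The corresponding rotation nearly fixes a certain vector, and the error provides a countdown four times as long.

The first time the input fails to do this, the machine uses the remaining time to return exactly to the idle path. A legal sequence must interrupt it before then with two more markers. As a result, a block between markers can only be followed by blocks which complete no more renewals than it did. Most of the work is to ensure that the countdown always lasts long enough for the return to be exact, since an inexact return would destroy weak separation.

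\subsection{Quaternions and the register}
The following lemma produces the countdown.

\begin{lemma}\label{l:rep}
There are a Euclidean space $J$ with a lattice $\Gamma_J$ whose non-zero vectors have norm at least $1$, an orthogonal representation $\pi$ of the unit quaternions on $V=\R\oplus\HH^{17}\oplus J$, and a vector $\xi\in V$, such that
\[
\pi(u)\xi-\xi=\Bigl(\sum_{k=5}^{28}(1-\re u)^k,\ (1-\re u)^{14}\one,\ \beta(u)\Bigr).
\]
Here $\beta$ is a polynomial map, and $\beta(u)\in n^{-28}\Gamma_J$ whenever $u\in n^{-1}\Z^4$ with $n\in\N$.
\end{lemma}
\begin{proof}
Let $f$ be a non-zero integer polynomial on $\R^4$ of degree at most $28$ with $f(1)=0$. Let the unit quaternions act on $V_0=\bigoplus_{k=0}^{28}(\R^4)^{\otimes k}$ by left multiplication in each factor. They send $\xi_0=\sum_k1^{\otimes k}$ to $\sum_ku^{\otimes k}$, whose coordinates include all monomials of degree at most $28$. So $f(u)=\langle\sum_ku^{\otimes k},\zeta\rangle$ for some integer vector $\zeta\ne0$.

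Split $V_0=\R\zeta\oplus\zeta^\perp$ and use the vector $|\zeta|\xi_0$. Its displacement under $u$ has coordinate $f(u)$ along $\zeta/|\zeta|$. In $\zeta^\perp$, use the projection of the group of vectors $|\zeta|x$ with $x$ integral. Its elements have integer squared norms $|\zeta|^2|x|^2-\langle x,\zeta\rangle^2$, so it is a lattice of the required kind.

Now take the direct sum of $18$ such representations, one for each non-zero coordinate prescribed in the statement. Add $51$ trivial representations for the imaginary parts in $\HH^{17}$.
\end{proof}

Put $\Gamma_V=\Z\oplus(\Z^4)^{17}\oplus\Gamma_J$, $X=V\oplus V$ and $\Gamma=\Gamma_V\oplus\Gamma_V$. The two copies of $V$ are the \emph{banks} $0$ and $1$. In each bank, $\R$ is the \emph{clock} and $\HH^{17}$ is the \emph{test space}. Fix $\rho\ge5$ such that every point of $X$ is within $\rho$ of $\Gamma$, and put $R=64\rho$.

Next, let $\ell\equiv1\pmod4$ be a prime which is sufficiently large in terms of $\rho$, $\pi$ and $\xi$, and put $N=\ell^2$. Let
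\[
\Q=\{u\in\ell^{-1}\Z^4:|u|=1\}.
\]
For a word $w=u_1\dots u_n$ over $\Q$, write $[w]=u_n\cdots u_1$.

\begin{lemma}\label{l:words}
For each $m\ge1$ there is $w\in\Q^{8m}$ with $\re[w]=1-N^{-4m}$.
\end{lemma}
\begin{proof}
The integer $2N^{4m}-1$ is a sum of three squares. So some $x\in\Z^4$ has real part $N^{4m}-1$ and $|x|^2=N^{8m}=\ell^{16m}$. By Proposition~\ref{p:LPS}, $x$ is a product of $16m$ integer quaternions of squared modulus $\ell$. Group them in pairs, and divide each pair by $\ell$.
\end{proof}

We also need a way to compare words. By Proposition~\ref{p:LPS}, $\#\Q=8(\ell^2+\ell+1)$, and the $s^2$ elements $\gamma_i\gamma_j/\ell$ of $\Q$ generate a free semigroup. As $s^4\ge\#\Q$, there is an injection $(\phi_1,\phi_2)$ from $\Q$ to pairs of these elements. Define an orthogonal map of $\HH^{16}$ by
\[
\Psi(u)(x_1,\dots,x_{16})=(x_3,\dots,x_{16},\phi_1(u)x_1,\phi_2(u)x_2),
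\]
and put $\Psi(w)=\Psi(u_n)\cdots\Psi(u_1)$. If $w\in\Q^{8m}$, then $\Psi(w)$ multiplies each coordinate by a product of $m$ of the free generators, and these products together determine $w$. This has two consequences.
\begin{itemize}
\item If $w$ has length $1$ or $8$, then $\ell\Psi(w)^{\pm1}$ is an integer matrix.
\item If $w,w'\in\Q^{8m}$, the coordinates of $\Psi(w')^{-1}\Psi(w)\one$ are unit quaternions in $N^{-m}\Z^4$. They all have real part $1$ if and only if $w=w'$.
\end{itemize}

\subsection{The machine}
The alphabet $A$ consists of two \emph{markers} $\diamond_0,\diamond_1$, a \emph{blank}, and the following letters with \emph{index} $i\in\{0,1\}$.
\begin{itemize}
\item For $u\in\Q$, a \emph{write letter} carrying $u$, in a plain and a starred version. Here $O_a$ acts on the test space $\HH\oplus\HH^{16}$ of bank $i$ by $(x,x')\mapsto(ux,\Psi(u)x')$. For the starred version, $b_a=-\xi$ in bank $1-i$.
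\item For $y\in\Q^8$, an \emph{erase letter} carrying $y$. Here $O_a$ acts on the test space of bank $i$ by $(x,x')\mapsto(x,\Psi(y)^{-1}x')$.
\end{itemize}
In all other respects $O_a$ is the identity and $b_a$ is zero. This defines the idle loops. Note that $NO_a\Gamma\subseteq\Gamma$, and that on a test space $NO_a$ is $\ell$ times an integer matrix.

Fix one of the markers and call it $\diamond$. We define a machine $\mathcal C(\diamond)$. Its vertices are $o$, a further vertex $o'$, and the triples $(\mathsf M,i,c)$, where $\mathsf M\in\{\mathsf R,\mathsf W,\mathsf F\}$, $i\in\{0,1\}$ and $0\le c\le23$. At such a triple, bank $i$ is \emph{active} and the other bank is \emph{spare}. The \emph{reading} $\rd(x)\in\R^{17}$ of $x\in X$ is the vector of real parts of its component in the active test space.

An edge leaving a triple has a label $a\ne\diamond$ and a \emph{digit} $z\in\Gamma$, and $b_e=b_a+z$. The spare clock coordinate of $z$ must be $0$. Its active clock coordinate, denoted by $\theta$, must be $0$ or $1$. The edge \emph{ticks} if $\theta=1$. The label $a$ is \emph{expected} in the following cases:
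\begin{itemize}
\item $c\le7$, and $a$ is a write letter of index $i$, starred exactly when $c+\theta=8$;
\item $c=8$, and $a$ is an erase letter of index $i$;
\item $c\ge9$, and $a$ is the blank.
\end{itemize}
Let $\chi\in\Z^{17}$ be $(1,\dots,1)$ if $(c,\theta)=(9,1)$, be $(-1,0,\dots,0)$ if $(c,\theta)=(13,1)$, and be $0$ otherwise. The digit $z$ is \emph{quiet} if $|z|\le2\rho N$ and the following holds:
\begin{itemize}
\item for $c\le8$, $z$ vanishes on the spare bank and on the active test space;
\item for $c\ge9$, $z$ vanishes on the spare test space and $\rd(z)=\chi$.
\end{itemize}

The non-idle edges are as follows, with one edge for each permitted choice of $a$, $z$ and target. We interpret $(\mathsf F,i,24)$ as $o'$.
\begin{enumerate}
\item \emph{Start:} from $o$ to $(\mathsf R,0,0)$ or $(\mathsf W,0,0)$, with label $\diamond$ and $b_e=-t_*$. Here $t_*$ is the vector $(\sum_{k=1}^{24}N^{-k},N^{-10}\one,0)$ in bank $0$.
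\item \emph{Renew:} from $(\mathsf R,i,c)$ to $(\mathsf R,i,c+\theta)$, with $a$ expected and $z$ quiet. If $c+\theta=24$, the target is instead $(\mathsf R,1-i,0)$ or $(\mathsf W,1-i,0)$.
\item \emph{Watch:} from $(\mathsf W,i,c)$ to $(\mathsf W,i,c+\theta)$, with $a$ expected, $z$ quiet and $c+\theta<24$.
\item \emph{Alarm:} from $(\mathsf W,i,c)$ to $(\mathsf F,i,c+\theta)$, with $|z|\le10\rho N$. We require either that $a$ is not expected, or that $9\le c\le14$ and $|\rd(z)-\chi|\ge4\rho$.
\item \emph{Flush:} from $(\mathsf F,i,c)$ to $(\mathsf F,i,c+\theta)$, with $|z|\le2\rho N$.
\item \emph{Exit:} from $o'$ to $o$, with any label $a\ne\diamond$ and $b_e=b_a$.
\end{enumerate}
We put $O_e=O_a$, with one exception. A renew edge with $c\le8$ acts as $O_a$ on the active bank, but \emph{turns} the spare bank: it acts there by $\pi(u)$ if $a$ is a write letter carrying $u$, and by $\pi([y])^{-1}$ if $a$ is an erase letter carrying $y$. All edges satisfy $|b_e|\le11\rho N$ and preserve the two banks.

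The first property of the machine is that an error in a clock cannot be repaired.

\begin{lemma}\label{l:clock}
Consider two paths with the same labels. Suppose that at some time their offset on one of the banks is a translation whose clock coordinate has modulus at least $1/2$. If the paths continue for another step, they are not close.
\end{lemma}
\begin{proof}
If both next edges turn this bank, the translation part is multiplied by $N$ and rotated, so its norm exceeds $R$. Otherwise we may assume by symmetry that the edge $e'_k$ in \eqref{e:offset} does not turn it. The clock coordinate is then multiplied by $N$, and each of the other two terms changes it by at most $|\xi|+1$. Finally, $N/2-2|\xi|-2>R$.
\end{proof}

\subsection{Excursions}
Let $H_j=24(1+4+\dots+4^j)$ and $H_{-1}=0$, so that $H_{j-1}+1=B_j$. Given the letters $a_1a_2\dots$ following a marker, their \emph{stage} $j\ge0$ is the word $a_{H_{j-1}+1}\dots a_{H_j}$. It has length $24m$, where $m=4^j$.

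\begin{definition}
Stage $j$ is \emph{valid} if it consists of the following, in order, with all indices equal to $j\bmod2$:
\begin{enumerate}
\item $8m$ write letters, of which exactly the last is starred, spelling a word $w$ with $\re[w]=1-N^{-4m}$;
\item $m$ erase letters carrying $y_m,\dots,y_1$, where $w=y_1\dots y_m$;
\item $15m$ blanks.
\end{enumerate}
An \emph{excursion} is a finite run which leaves $o$ at its first step and first returns to $o$ at its last step.
\end{definition}

Valid stages exist for every $j$ by Lemma~\ref{l:words}.

\begin{proposition}\label{p:exc}
A word $\diamond a_1\dots a_n$ labels an excursion of $\mathcal C(\diamond)$ if and only if no $a_k$ equals $\diamond$ and $n=H_j+1$, where $j$ is the first stage which is not valid. The final offset of every excursion is the identity.
\end{proposition}
\begin{proof}
Let $m=4^j$ and $i=j\bmod2$. Say that a run is \emph{ready for stage $j$} if, just before this stage, it is at $(\mathsf R,i,0)$ or $(\mathsf W,i,0)$, and its offset is a translation $t$ with spare part in $\Gamma_V$ and active part
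\begin{equation}\label{e:ready}
\Bigl(\sum_{k=1}^{24}N^{-km},\ N^{-10m}\one,\ t_J\Bigr),\qquad t_J\in N^{-24m}\Gamma_J.
\end{equation}
Either start edge makes a run ready for stage $0$. We follow a ready run through stage $j$, numbering the steps from $1$ to $24m$, and make three computations.

\emph{The clock.} On the active bank the offset remains a translation and evolves by $t\mapsto NO_at-z$. Say that the run \emph{keeps time} if it ticks exactly at the steps $m,2m,\dots,24m$. Its active clock coordinate then stays in $[0,2/N]$. The first departure from this pattern leaves a clock coordinate of modulus at least $1/2$. So every excursion keeps time, by Lemma~\ref{l:clock}.

For a run which keeps time, the active part of $t$ lies in $\Gamma_V$ after $24m$ steps, whatever the letters and digits. On the test space this holds because $N^{-10m}=\ell^{-20m}$, and each step removes a factor $\ell$ from the denominator. On the clock and on $J$ it is immediate from \eqref{e:ready}. In the next two computations the run keeps time.

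\emph{The test.} Suppose that the first $9m$ letters are expected and the digits are quiet. Let the write letters spell $w$. Let the erase letters carry $y_m,\dots,y_1$, and put $w'=y_1\dots y_m$. After $9m$ steps the active test component is $N^{-m}([w],\Psi(w')^{-1}\Psi(w)\one)$. Put
\[
\Delta=\re\bigl([w],\Psi(w')^{-1}\Psi(w)\one\bigr)-(1-N^{-4m},1,\dots,1)\in N^{-4m}\Z^{17}.
\]
The stage is valid if and only if all its letters are expected and $\Delta=0$. As long as the later letters are blanks and $\rd(z)=\chi$, after step $k\ge9m$ we have
\begin{equation}\label{e:read}
|\rd(t)-N^{k-10m}\Delta|\le1.
\end{equation}
Indeed, the digits $\chi$ at steps $10m$ and $14m$ are exactly those of $(1-N^{-4m},1,\dots,1)$. The norm of $N^{k-10m}\Delta$ is less than $1$ for $k=9m$. If $\Delta\ne0$, it is at least $N$ for $k=14m+1$.

\emph{The spare bank.} Suppose that the stage is valid, that the run uses renew edges, and that the spare part of $t$ is initially zero. Put $u=[w]$. By \eqref{e:offset}, the spare part stays zero until step $8m$, when it becomes $\xi-\pi(u)\xi$. Since $|u-1|^2=2N^{-4m}$, this has norm at most $CN^{-2m}$, with $C$ depending only on $\pi$ and $\xi$.

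The $m$ erase letters bring the linear part of the offset back to the identity, and the spare part to $N^m(\pi(\bar u)\xi-\xi)$. Up to this point its norm is less than $1/2$. In each of the last $15m$ steps it is multiplied by $N$ and changed by an element of $\Gamma_J$. Apply Lemma~\ref{l:rep} to $\bar u\in N^{-4m}\Z^4$. After multiplication by $N^{16m}$, the clock coordinate is $\sum_{k=1}^{24}N^{-4km}$, the test component is $N^{-40m}\one$, and the $J$-component lies in $N^{-96m}\Gamma_J$. This is \eqref{e:ready} with $4m$ in place of $m$. So the run is ready for stage $j+1$.

\emph{Necessity.} Consider an excursion which is ready for stage $j$. Suppose first that it is at $(\mathsf R,i,0)$. Then every letter of the stage is expected, and $\Delta=0$ by \eqref{e:read} and closeness. So the stage is valid. The first step multiplies the norm of the spare part by $N$, so this lattice vector is zero. Hence the excursion is ready for stage $j+1$.

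Suppose instead that it is at $(\mathsf W,i,0)$; this must eventually happen. No bank is turned, so after $24m$ steps it is at $o'$ with offset in $\Gamma$. The exit edge multiplies this offset by $NO_a$, so the offset is zero. On the way the excursion used an alarm edge. If the stage were valid, that edge would have $9\le c\le14$ and $|\rd(z)-\chi|\ge4\rho$. By \eqref{e:read} it would leave $|\rd(t)|\ge3\rho$. After the next flush edge we would have $|\rd(t)|\ge\rho N>R$. So stage $j$ is not valid.

\emph{Sufficiency.} Given a word as in the statement, enter the valid stages at a vertex $\mathsf R$, and the first invalid stage at a vertex $\mathsf W$. Use an alarm edge at the first step $k$ of the invalid stage at which either the letter is not expected, or $k>9m$ and $|N^{k-10m}\Delta|\ge6\rho$. Such a step exists, and in the second case $9\le c\le14$.

Choose each digit to minimize the norm of the new $t$, except that on renew and watch edges with $c\ge9$ we set $\rd(z)=\chi$. Since $\Gamma$ is an orthogonal sum, the minimization is done separately in each clock coordinate, each test coordinate and each copy of $J$. The three computations show that the run keeps time, that the spare part is zero at the start of each stage, and that the digits vanish wherever they are required to.

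We have $|t|\le8\rho$ before the alarm, and $|t|\le\rho$ from the alarm on. Hence the alarm digit has norm at most $10\rho N$. The other digits have norm at most $2\rho N$, since the components in which we minimize have norm at most $\rho$. If the letter at the alarm is expected, \eqref{e:read} gives $|\rd(z)-\chi|\ge6\rho-1-\rho\ge4\rho$. So all the edges exist. We reach $o'$ with $t=0$, and the exit edge completes an excursion.
\end{proof}

\subsection{Rigidity}
\begin{proposition}\label{p:rigid}
The machine $\mathcal C(\diamond)$ is rigid.
\end{proposition}
\begin{proof}
Take two paths as in the definition. By cutting them whenever they are at the same vertex, we may assume that they are at different vertices at all intermediate times. We use two observations.

(a) Suppose that the paths are at triples with the same $i$ and $c$, and that the offset on bank $i$ is in $\Gamma_V$. Then it is still in $\Gamma_V$ after the next step, since the active bank is never turned. Moreover the two edges have the same $\theta$. Otherwise the clock coordinate becomes a non-zero integer and the paths are at different vertices, so they continue, contrary to Lemma~\ref{l:clock}.

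(b) Suppose that the offset is in $\Gamma$, that neither next edge is a start edge, and that both or neither of them turn a bank. Then the offset stays in $\Gamma$. If neither turns a bank, this follows from $NO_a\Gamma\subseteq\Gamma$. If both do, the norm of the spare part is multiplied by $N$, so that part is zero by closeness.

We next show that the paths can never be at $(\mathsf R,i,0)$ and $(\mathsf W,i,0)$ with offset in $\Gamma$. If they were, then by (a) they would tick together, and would remain at different vertices through the next $24$ ticks. The renewing path reads only expected letters. So the other path must use an alarm edge with $9\le c\le14$ and $|\rd(z)-\chi|\ge4\rho$. The first step multiplies the norm of the active test component of the offset by $N$, so this component is zero. It stays zero while $c\le8$, and its reading stays zero until the alarm. After the alarm the reading has norm at least $4\rho$. One step later it has norm at least $4\rho N-2\rho N-5>R$, a contradiction.

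Now suppose that the common first vertex is $o$. If the first edges are equal, the paths have length one and the offset stays in $\Gamma$. If not, their label is $\diamond$ and $|t_1|\ge N|t_0|-1$, so $t_0=0$. They cannot both be start edges, by the previous paragraph. So one path is idle at the first step. It stays idle until the other returns to $o$, since the other cannot read $\diamond$ in the meantime. The other path is therefore an excursion, and the final offset is the identity by Proposition~\ref{p:exc}.

Finally, suppose that the common first vertex is not $o$. By (a) and (b), after one step the offset is in $\Gamma$ and the paths have ticked equally. If they are at the same vertex, we are done. The pair $(\mathsf R,i,0)$, $(\mathsf W,i,0)$ has been excluded, so otherwise exactly one of them has used an alarm edge. By (a) they tick together and meet at $o'$ at the latest. No bank is turned before then, so the offset stays in $\Gamma$ by (b).
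\end{proof}

\subsection{Legal sequences}
We need one more machine $\mathcal A$, which forces the markers to alternate. It has $X=\{0\}$ and vertices $o,v_0,v_1$. Its non-idle edges are $o\to v_i$ and $v_i\to o$, both labelled $\diamond_i$, and a loop at $v_i$ for each letter which is not a marker. It is trivially rigid. A sequence is legal for $\mathcal A$ exactly when it has no markers, or has infinitely many and they alternate.

Let $\mathcal M$ be the product of $\mathcal C(\diamond_0)$, $\mathcal C(\diamond_1)$ and $\mathcal A$. Its edges are triples of edges with a common label, and they act on the direct sum of the three spaces. They satisfy $|b_e|\le11\sqrt2\,\rho N\le RN/4$. Close paths of $\mathcal M$ are close in each factor, so $\mathcal M$ is rigid. A run of one factor, with the others idle, is a run of $\mathcal M$. So a sequence is legal for $\mathcal M$ if and only if it is legal for all three factors.

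\begin{proposition}\label{p:freq}
The machine $\mathcal M$ is tame. The set of limiting frequencies of markers in its legal sequences is
\[
\{0\}\cup\bigcup_{j=0}^\infty\Bigl[\frac2{B_{j+1}},\frac1{B_j}\Bigr].
\]
\end{proposition}
\begin{proof}
A sequence without markers has only idle runs. It is legal and has frequency $0$.

Now consider a sequence with infinitely many alternating markers. Let $n_k$ be the distance from the $k$th marker to the next, and let $j_k$ be the first invalid stage after the $k$th marker. Valid stages contain no markers, so $n_k\ge B_{j_k}$. Both markers recur, so a non-idle infinite run of $\mathcal C(\diamond_i)$ must contain an excursion. Conversely, every excursion extends to an infinite run by idle edges. By Proposition~\ref{p:exc}, the sequence is therefore legal if and only if
\begin{equation}\label{e:legal}
n_k+n_{k+1}\le H_{j_k}+1=B_{j_k+1}\qquad\text{for all }k.
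\end{equation}
In that case $B_{j_{k+1}}\le n_{k+1}<B_{j_k+1}$, so $j_{k+1}\le j_k$. Thus $j_k$ is eventually equal to some $j$. The average of the $n_k$ is then asymptotically between $B_j$ and $B_{j+1}/2$. So the frequency, if it exists, lies in $[2/B_{j+1},1/B_j]$.

Conversely, fix $j$. Follow each marker by valid stages $0,\dots,j-1$ and then by blanks, so that $j_k=j$. Take $n_k=B_j$ for odd $k$, and $n_k\in\{B_j,B_{j+1}-B_j\}$ for even $k$. Then \eqref{e:legal} holds. Varying the proportion of the two choices gives every frequency in the interval.

For tameness, note that in a legal sequence the $n_k$ are bounded. A run of one of the three factors which leaves $o$ cannot return, since it would then extend to a non-idle infinite run. Without returning, it cannot read two more markers. So it ends within $2\max_kn_k$ steps of leaving $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
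Apply Proposition~\ref{p:realize} to $\mathcal M$ with $A_0=\{\diamond_0,\diamond_1\}$. By Proposition~\ref{p:freq}, this gives the stated formula with $\kappa=\log2/\log N$. The intervals are disjoint because $1/B_{j+1}<2/B_{j+1}$. A concave function is finite on an interval. So if $f_\mu$ were a maximum of finitely many concave functions, $D(\mu)$ would be a finite union of intervals.
\end{proof}

\begin{remark}
Restricting the maps to the affine hull of $K$ preserves the WSC, so we may assume that $K$ lies in no hyperplane. We may then take the product of $\mu$ with the uniform measure on the Cantor set generated by $z\mapsto z/N\pm1$. This preserves the WSC and adds $\kappa$ to every local dimension, and each non-empty level set now has dimension at least $\kappa$. Repeating this gives examples in every sufficiently large dimension, with $f_\mu$ positive on all of $D(\mu)$.
\end{remark}

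\section{An example on the line}\label{s:line}
Let $\mu$ be the measure in Theorem~\ref{t:C}, with digit set $\mathcal I=\{0,1,3,5,6,7,8,9\}$. Its support is $K=[0,3]$. Since $4^nS_\omega(0)$ is an integer for $\omega\in\mathcal I^n$, it is of finite type and satisfies the WSC. By \cite{HHR} it satisfies the finite neighbour condition. Put
\[
\alpha_1=\frac{\log(15/2)}{\log4},\qquad\alpha_2=\frac{\log15}{\log4}=\alpha_1+\frac12.
\]

We have removed digits in order to isolate the fixed point $1$ of $S_3$, as in the constructions of \cite{Har22}. Here, however, $\mu$ is small only to the right of this point. The $L^q$-spectrum detects this, while balls centred at the point do not. This is the kind of degeneracy which is excluded by hypothesis in \cite{Rut}.

\begin{lemma}\label{l:line1}
Every point of $K$ has upper local dimension at most $\alpha_1$, and every point of $K\cap\Z[1/4]$ has local dimension $\alpha_1$. On the other hand, $\tau_\mu(q)\le q\alpha_2$ for all $q$.
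\end{lemma}
\begin{proof}
The set $K'=[0,1]\cup[5/4,3]$ satisfies $K'=\bigcup_{j\ne3}S_j(K')$. The gap $(1,5/4)$ is covered by the sets $S_3^k([5/4,2])$, $k\ge1$. So every point of $K$ has a coding with only finitely many digits $3$. This proves the first claim.

Let $x\in K\cap4^{-k}\Z$ and $n\ge k$, and suppose that $\omega\in\mathcal I^n$ and $S_\omega(K)$ meets $B(x,4^{-n})$. Then $S_{\omega|l}^{-1}x\in\{0,1,2,3\}$ for $k\le l\le n$. The possible moves $y\mapsto4y-j$ within this set are
\[
0\to0,\qquad3\to3,\qquad1\to1,3,\qquad2\to0,1,2,3,
\]
and each determines $j$. So there are $O(n^2)$ such words, each of probability at most $(2/15)^n$. This proves the second claim.

Finally, $(1,5/4)$ meets $S_j(K)$ only for $j=3$. Hence
\[
\mu((1,1+4^{-n}))=15^{-n}\mu((1,2)).
\]
Using this interval as a packing by a single ball proves the last claim.
\end{proof}

\begin{lemma}\label{l:line2}
If an open interval $U$ meets $K$, then $\dim_H(E_\mu(\alpha)\cap U)=f_\mu(\alpha)$ for every $\alpha$.
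\end{lemma}
\begin{proof}
A \emph{cell} of level $n$ is an interval $4^{-n}(k,k+1)\subseteq K$ with $k\in\Z$. Its \emph{type} is the set of $i\in\{0,1,2\}$ such that it equals $S_\omega((i,i+1))$ for some $\omega\in\mathcal I^n$. It is \emph{full} if its type is $\{0,1,2\}$. For $c\in\{0,1,2,3\}$, the $c$th quarter of a cell of type $T$ has type
\[
\{i'\in\{0,1,2\}:4i+c-i'\in\mathcal I\text{ for some }i\in T\}.
\]
This gives the following table, in which $*$ means full.
\[
\begin{array}{c|ccccccc}
T&0&1&2&01&02&12&*\\\hline
c=0&0&1&*&01&*&*&*\\
c=1&01&02&*&*&*&*&*\\
c=2&12&01&12&*&12&*&*\\
c=3&02&*&2&*&02&*&*
\end{array}
\]
The only cycles through types that are not full are loops with $c=0$ or $c=3$, at most one for each type. So every point of $K\setminus\Z[1/4]$ lies in a full cell, and in arbitrarily small ones. In particular, $U$ contains a full cell $\Delta$.

On any full cell, $\mu$ is a combination with positive coefficients of rescaled copies of $\mu|_{(0,1)}$, $\mu|_{(1,2)}$ and $\mu|_{(2,3)}$. Hence the increasing affine map between two full cells preserves local dimensions. So $E_\mu(\alpha)$ is a countable union of similar copies of $E_\mu(\alpha)\cap\Delta$, together with $E_\mu(\alpha)\cap\Z[1/4]$. By Lemma~\ref{l:line1}, the last set is empty unless $\alpha=\alpha_1$, in which case it is countable and meets $\Delta$. The lemma follows.
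\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Part (1) follows from Lemma~\ref{l:line2} and Proposition~\ref{p:FL}.

For (2), note that $\tau_\mu(0)=-1$. If $q<-2$ and $\alpha=\tau_\mu'(q)$ exists, concavity and Lemma~\ref{l:line1} give
\[
\alpha\ge\frac{\tau_\mu(0)-\tau_\mu(q)}{|q|}\ge\alpha_2-\frac1{|q|}>\alpha_1.
\]
So $f_\mu(\alpha)=-\infty$, whereas $\tau_\mu^*(\alpha)=q\alpha-\tau_\mu(q)$ is finite.

For (3), such a family would give $f_\mu^*=\inf_i\tau_i^{**}=\tau_\mu$. But $f_\mu\le1$, and $f_\mu=-\infty$ to the right of $\alpha_1$. Hence for $q<-2$,
\[
f_\mu^*(q)\ge q\alpha_1-1>q\alpha_2\ge\tau_\mu(q),
\]
which is a contradiction.
\end{proof}

\end{document}
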